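\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\ptl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}_\rho}
\numberwithin{equation}{section}

\begin{document}

\title[Least-perimeter partitions with disconnected regions]{Least-perimeter partitions of convex bodies with disconnected regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the regions of a least-perimeter partition of a convex body into given volumes need not be connected. This happens in a tetrahedron, and in smooth strictly convex bodies of every dimension $n\ge3$. In high dimensions it happens with only three regions. In dimension two it happens on all sufficiently elongated ellipsoids of revolution.
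\end{abstract}

\maketitle

\section*{Introduction}

A dry foam in a container is modelled by a partition of the container into regions of given volumes with the least possible interface area. Existence theory has to allow each region to have several components. Ruling out the extra components is usually the hardest step in identifying a minimizer.

Ca\~nete and Ritor\'e \cite{CR} solved the problem for three regions in the disk. They singled out the connectedness of the regions as the main open question of the subject, and conjectured it for any number of regions in the disk. In a container with thin necks it fails for trivial reasons, so the natural hypothesis is convexity. For two regions convexity is enough: Sternberg and Zumbrun \cite{SZ} proved that in a smooth strictly convex domain of any dimension the interface of a minimizer, and hence each region, is connected.

In this work we show that convexity is not enough for more regions. In each of the following cases we find volumes for which \emph{every} least-perimeter partition has a disconnected region.
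\begin{itemize}
\item A tetrahedron in $\rr^3$, and a smooth strictly convex body in $\rr^n$ for each $n\ge3$ (Theorem~\ref{th:A}).
\item A smooth strictly convex body in $\rr^n$, for each large $n$, divided into just \emph{three} regions (Theorem~\ref{th:B}). By \cite{SZ}, three is the smallest possible number.
\item The surface of any sufficiently elongated ellipsoid of revolution in $\rr^3$ (Theorem~\ref{th:C}).
\end{itemize}
In the last two cases the number of components can be made as large as we wish. We do not settle the conjecture in the disk itself, nor its analogue in the plane.

The known positive results concern few regions in very symmetric spaces. They include the planar double and triple bubbles \cite{Fo}, \cite{Wi} and the double bubble in $\rr^3$ \cite{HMRR}. Milman and Neeman \cite{MN} proved connectedness for up to $n$ bubbles in $\rr^n$ and $\mathbb S^n$, and proofs of the multi-bubble conjecture in these spaces have recently been announced; see for instance \cite{Wa}, \cite{Xu}.

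For convex containers, the closest earlier work is that of Alikakos and Faliagas \cite{AF}, who extended the instability of disconnected phases to partitions without triple junctions, and of Faliagas \cite{Fa}, who found \emph{stable} three-phase partitions of planar convex domains with a disconnected phase. Stability does not decide what global minimizers do. Carazzato and Pratelli \cite{CP} constructed minimizing clusters with disconnected union in Finsler manifolds whose norm changes from point to point. We know of no earlier disconnected global minimizer for the Euclidean perimeter in a convex body or on a convex surface.

We never identify a minimizer. We replace the volume constraints by a reward depending on the volumes, and use sharp lower bounds to locate one region. Two mechanisms appear. In a long tube, a foam of small cells may be cheapest at an intermediate position, and then it cuts a large region in two. In high dimensions, splitting a small region costs very little, and it may pay to spread it over many narrow places along the wall between two large regions.

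The paper is organized as follows. Section~\ref{sec:pre} introduces the rewards, passes from densities to convex bodies, and recalls an inequality of Hales. In Section~\ref{sec:strip} we bound the perimeter of partitions of a strip and treat the tetrahedron. Section~\ref{sec:three} deals with three regions, and Section~\ref{sec:surf} with ellipsoids. The theorems are proved in Section~\ref{sec:proof}, and a last section lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
A \emph{weighted domain of order $m$} is a bounded open convex set $\Om\subset\rr^d$ with a density $\rho>0$ such that $\rho^{1/m}$ is concave. Here $m\ge1$ is an integer. Volume and relative perimeter are
\[
|E|=\int_E\rho,\qquad P(E;U)=\int_{U\cap\ptl^*E}\rho\,d\mathcal H^{d-1},\qquad P(E)=P(E;\Om).
\]
See \cite{Ma} for sets of finite perimeter. A partition $\E=(E_0,\dots,E_q)$ of $\Om$ into \emph{regions}, possibly empty, has perimeter $P(\E;U)=\frac12\sum_iP(E_i;U)$ in $U$, and $P(\E)=P(\E;\Om)$. It is \emph{minimizing} if it has least perimeter among partitions with the same volumes. We use the same terms on closed surfaces.

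A set \emph{splits into $k$ pieces} if, up to a null set, it is the union of $k$ sets of positive volume at positive distance from each other.

\subsection{Releasing the volumes}
For a continuous function $\Psi$, let
\[
\F(\E)=P(\E)+\Psi(|E_0|,\dots,|E_q|).
\]
By compactness and lower semicontinuity $\F$ has a minimizer, which is a minimizing partition. Every other minimizing partition with the same volumes also minimizes $\F$. So our task is to find $\Psi$ such that $E_0$ splits for all minimizers of $\F$.

In Lemma~\ref{le:clear} and Proposition~\ref{pr:transfer} we assume that moving a volume $s$ from $E_0$ to another region increases $\Psi$ by at most $2s$. The first is a standard elimination argument; compare \cite[Lemma~30.2]{Ma}.

\begin{lemma}\label{le:clear}
Let $\E$ minimize $\F$, let $u$ be $1$-Lipschitz, and put $G_r=E_0\cap\{u<r\}$. Suppose that $P(G_r)\ge\kappa|G_r|^\alpha$ for $0<r<r_0$, where $r_0\le1$, $\kappa>0$ and $0<\alpha<1$. If
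\[
|G_{r_0}|^{1-\alpha}\le\frac{(1-\alpha)\kappa r_0}{8(q+1)},
\]
then $|G_{r_0/2}|=0$.
\end{lemma}

\begin{proof}
Let $f(r)=|G_r|$. Give $G_r$ to the region having the largest interface with $E_0$ in $\{u<r\}$. For almost every $r$ the new interface has area at most $f'(r)$, so minimality gives $P(E_0;\{u<r\})\le q(f'+2f)$. Hence
\[
\kappa f^\alpha\le P(G_r)\le(q+1)f'+2qf\le(q+1)f'+\tfrac12\kappa f^\alpha .
\]
If $f(r_0/2)>0$, integration yields $f(r_0)^{1-\alpha}\ge(1-\alpha)\kappa r_0/(4(q+1))$, a contradiction.
\end{proof}

It is classical that densities of this kind are marginals of thin convex bodies. We must also exclude thin necks in such bodies.

\begin{proposition}\label{pr:transfer}
Let $\Om\subset\rr^d$ be a weighted domain of order $m$ in which $E_0$ splits into $k$ pieces for every minimizer of $\F$. Then for each $n\ge d+m$ there are a smooth convex body in $\rr^n$ with positively curved boundary, and $q+1$ volumes, such that $E_0$ splits into $k$ pieces in every Euclidean minimizing partition with these volumes. If $m=1$, the same conclusion holds in $\{(w,z)\in\Om\times\rr:|z|<\rho(w)/(2j)\}$ for all large $j$.
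\end{proposition}

\begin{proof}
Let $K\subset\Om\times\rr^{n-d}$ be the set whose fiber over $w$ is the centered ball of volume $\rho(w)$. It is convex, since $\rho^{1/(n-d)}$ is concave. Take smooth positively curved convex bodies $K_j\subset K$ converging to $K$, or $K_j=K$ for the last assertion. Let $K_j'$ be the image of $K_j$ under $(w,z)\mapsto(w,z/j)$, with constant density $j^{n-d}$. Pulled back to $K_j$, volume becomes Lebesgue measure and perimeter becomes
\[
P_j(E)=\int_{K_j\cap\ptl^*E}\big(|\nu_w|^2+j^2|\nu_z|^2\big)^{1/2},
\]
where $\nu$ is the unit normal. This dominates the Euclidean relative perimeter. So $P_j(G)\ge\kappa|G|^{1-1/n}$ whenever $|G|\le|K_j|/2$, with $\kappa$ independent of $j$.

Suppose that for infinitely many $j$ there is a minimizer $\E^j$ of $P_j+\Psi$ for which $E_0^j$ does not split into $k$ pieces. Testing with cylinders shows that the upper limit of the minimum values is at most $\min\F$. A subsequence of $\E^j$ converges in $L^1(K)$. The derivatives in $z$ of the characteristic functions have total mass $O(1/j)$, so the limit is the cylinder over a partition $\E$ of $\Om$. By lower semicontinuity $\E$ minimizes $\F$.

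Write $E_0=A_1\cup\dots\cup A_k$, with mutual distances greater than $2\delta$ and $\delta\le1$. Apply Lemma~\ref{le:clear} in $K_j'$ with $r_0=\delta$ and $u=\delta-\operatorname{dist}(w,\bigcup A_i)$. Since $|G_\delta|\to0$, for large $j$ the set $E_0^j$ lies over the closed $\delta/2$-neighbourhood of $\bigcup A_i$. It has positive volume over each $A_i$, so it splits into $k$ pieces. This contradiction shows that $K_j'$ works for all large $j$.
\end{proof}

When there are many regions we shall use
\begin{equation}\label{eq:reward}
\Psi=-\sum_{i=1}^q g(|E_i|),\qquad g\text{ concave},\quad g(0)=0,\quad g(a)\le2a,\quad q\ge2V^2,
\end{equation}
where $V\ge1$ is the total volume. Such a $g$ is subadditive. For an open set $J$ put
\[
e(J)=P(\E;J)-\sum_{i=1}^q g(|E_i\cap J|).
\]

\begin{lemma}\label{le:local}
Let $\E$ minimize $\F$, with $\Psi$ as in \eqref{eq:reward}, and let $J$ be a Lipschitz open set. Let $\mathcal D$ be the partition formed by $N\ge0$ disjoint subsets of $J$ of unit volume and the complement of their union. Then
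\[
e(J)\le P(J)+P(\mathcal D)-Ng(1)+1 .
\]
\end{lemma}

\begin{proof}
Give $J$ to $E_0$. By subadditivity, $\F$ increases by at most $P(J)-e(J)$. Next give to $E_0$ the $N$ smallest of the other regions. Their total volume is at most $NV/q\le1/2$, so $\F$ increases by at most $1$. Finally use the $N$ free labels for the sets of $\mathcal D$. The total increase of $\F$ must be nonnegative.
\end{proof}

\subsection{Regularity and the hexagonal inequality}
By a theorem of Morgan \cite{Mo}, a minimizing partition of a smooth closed surface is bounded by a finite graph. Its edges have constant geodesic curvature, and are either closed curves or arcs meeting in threes at $120$ degrees. We call the components of the complement \emph{faces}. The two sides of an edge belong to different regions. Hence each boundary component of a face is a Jordan curve with either no vertices or at least two.

Throughout the paper $c=12^{1/4}$, half the perimeter of the regular hexagon of unit area, and $\beta=0.0505$. For an oriented plane arc $e$ of length $\ell(e)$, let $\tau(e)$ be the signed area enclosed by $e$ and its chord, truncated to $[-\frac12,\frac12]$. By Dido's inequality this area is at most $\ell(e)^2/(2\pi)$ in absolute value, so
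\begin{equation}\label{eq:dido}
c\,|\tau(e)|\le\frac{c}{2\sqrt\pi}\,\ell(e)\le0.53\,\ell(e).
\end{equation}

\begin{theorem}[{Hales \cite[Theorem~4]{Ha}}]\label{th:hales}
Let $\Gamma$ be a closed piecewise smooth plane curve, cut into $N\ge2$ arcs $e_i$, with signed area $A\ge4\pi/(cN)^2$. Then
\[
\Delta(\Gamma):=\ell(\Gamma)+c\sum_i\tau(e_i)+\beta(N-6)-2c\min(A,1)\ge0,
\]
with equality only for the regular hexagon of unit area.
\end{theorem}

\section{A bound on the perimeter of partitions of a strip}\label{sec:strip}

Hales summed Theorem~\ref{th:hales} over the faces of a flat torus when all faces are disks. We follow his method, but we need to allow annular faces in a very narrow torus.

\begin{proposition}\label{pr:torus}
In a flat torus whose closed geodesics have length at least $c/0.96$, every partition satisfies
\[
P(\E)\ge c\sum_{i=0}^q\min(|E_i|,1)-c .
\]
\end{proposition}

\begin{proof}
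We may assume that $\E$ minimizes the difference of the two sides. Giving a face $F$ to the region across one of its edges $e$ shows that
\begin{equation}\label{eq:edge}
\ell(e)\le c\min(|F|,1).
\end{equation}
In particular no edge is closed: a closed geodesic is too long, and so is a circle when $F$ is the face inside it.

Say that a face is of the \emph{first kind} if it lies in the disk bounded by one of its boundary curves, its \emph{outer boundary}. Say that it is of the \emph{second kind} if it has a noncontractible boundary curve, and hence at least two. Any other face is the complement of disjoint disks, and there is at most one. By Euler's formula, twice the number of edges equals $6\sum_F\chi(F)$. This is at most $6n_1$, where $n_1$ is the number of faces of the first kind.

Call an edge \emph{special} if it lies both on an outer boundary and on a noncontractible boundary curve. To each edge $e$, oriented as part of the boundary of an adjacent face $F$, we assign a number $s(e,F)$.
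\begin{itemize}
\item If $e$ is special, with halves $e'$ and $e''$, let $s=\ell(e)+c\tau(e')+c\tau(e'')$, and add $2\beta$ if $F$ is of the first kind.
\item If $e$ lies on the outer boundary of some face and is not special, let $s=\ell(e)+c\tau(e)+\beta$.
\item Otherwise let $s=\ell(e)+\beta$.
\end{itemize}
These numbers are nonnegative by \eqref{eq:dido}. The two numbers of an edge add up to $2\ell(e)+2\beta$, so their total is at most $2P(\E)+6\beta n_1$.

Let $F$ be of the first kind, and let its outer boundary have $N$ edges and enclose area $A\ge|F|$. By \eqref{eq:edge} we have $2\sqrt{\pi A}\le cNA$, that is, $A\ge4\pi/(cN)^2$. Apply Theorem~\ref{th:hales} with the special edges cut in half. It shows that the numbers of $F$ add up to at least $2c\min(|F|,1)+6\beta$.

Let $F$ be of the second kind. We claim that on a noncontractible boundary curve, $s(e,F)$ is at least $0.96$ times the chord of $e$. This is clear unless $e$ is special. In that case let $e$ have length $\ell\le c$ and central angle $2\alpha$, with $0\le\alpha\le\pi$. Each half encloses with its chord an area at most $(\ell/2)^2\alpha/12$. Hence
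\[
s(e,F)\ge\ell\,(1-c^2\alpha/24)\ge\ell\,(1-0.145\,\alpha),
\]
and we must check that $1-0.145\,\alpha\ge0.96\,\alpha^{-1}\sin\alpha$. For $\alpha\le1.8$ we have $\alpha^{-1}\sin\alpha\le1-0.139\,\alpha^2$, and $0.04-0.145\,\alpha+0.133\,\alpha^2$ has negative discriminant. For $1.8\le\alpha\le\pi$ the left side exceeds $0.54$ and the right side is less than $0.54$. This proves the claim.

The chord vectors of a noncontractible curve add up to a nonzero period. So the numbers of $F$ add up to at least $2c$. We conclude by summing over the faces and using the subadditivity of $\min(\cdot,1)$.
\end{proof}

\begin{lemma}\label{le:strip}
Let $\E$ be a partition of $Q=(0,\ell)\times(0,w)$, $\ell\ge3$, and let $M=\sum_{i\ge1}\min(|E_i|,1)$. The following hold with a constant $C$ depending only on $w$.
\begin{itemize}
\item[(i)] If $w\ge3^{1/4}/0.96$, then $P(\E)\ge3^{1/4}M-C$.
\item[(ii)] If $w\ge c/0.96$, then $P(\E)\ge cM-|Q|/w-C$.
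\item[(iii)] If $w\ge\sqrt{\pi/2}$ and almost every vertical segment meets $E_0$ in positive length, then $P(\E)\ge\big(\sqrt{\pi/2}+\frac1{2w}\big)M-C$.
\item[(iv)] If $w\ge1$, one can enclose and separate $N\ge|Q|-C$ unit areas in $Q$ with length at most $\big(\frac w2+\frac{\sqrt3}{2w}\big)N+C$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), double $Q$ across its horizontal sides and identify the two ends. This gives a partition of an $\ell\times2w$ torus with doubled areas and perimeter at most $2P(\E)+2w$. Shrink it by $\sqrt2$ and apply Proposition~\ref{pr:torus}, noting that $c=\sqrt2\cdot3^{1/4}$. For (ii), identify opposite sides of $Q$, which adds length at most $\ell+w$.

In (iii), almost every vertical segment lies in $E_0$ or meets $\ptl^*E_0$. Hence $P(E_0)\ge|Q\setminus E_0|/w\ge M/w$. In the infinite strip, a set of area $a$ has relative perimeter at least $\min(\sqrt{2\pi a},2w)\ge\sqrt{2\pi}\min(a,1)$, by doubling and the isoperimetric inequality on a cylinder \cite{HHM}. Thus $2P(\E)\ge M/w+\sqrt{2\pi}M-2w$.

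For (iv), draw along the middle of the strip a zigzag of period $2/w$ with slopes $\pm30$ degrees. Join its upper vertices to the top and its lower vertices to the bottom by vertical segments. Each period contains two unit areas and has length $w+\sqrt3/w$.
\end{proof}

The pattern in (iv) is familiar from ordered foams in narrow tubes; see \cite{WH}. Its cost per cell is $3^{1/4}$ at $w=3^{1/4}$, and differs from this only to second order at nearby widths. So (i) is almost sharp there, which is what makes the next example possible. Let
\[
b(t)=1.81+1.8\,t,\qquad h(t)=0.578-0.106\,t .
\]
Let $\Om_L$ be the triangle $\{0<y<b(x/L),\ h(x/L)>0\}$ with density $h(x/L)$. It is a weighted domain of order $1$. Take $\Psi$ as in \eqref{eq:reward}, with
\[
g(a)=\min(a,2-a)=2\min(a,1)-a .
\]

\begin{proposition}\label{pr:triangle}
For large $L$, the region $E_0$ splits into two pieces for every minimizer of $\F$ in $\Om_L$.
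\end{proposition}

\begin{proof}
For $t\in\{0,\,0.1,\,1\}$ let $J_t=\Om_L\cap\{|x/L-t|<\zeta\}$ and $w=b(t)\sqrt{h(t)}$. The map given by
\[
\frac{dX}{dx}=\frac{b(x/L)\,h(x/L)}{w},\qquad Y=\frac{w\,y}{b(x/L)}
\]
takes $J_t$ onto a rectangle of height $w$, and weighted volume to area. Weighted length equals $\sqrt{h(t)}\,(1+O(\zeta+1/L))$ times length in the rectangle. Direct computation gives the following values.
\[
\begin{array}{c|c|c|c|l}
t&b&h&w&\\ \hline
0&1.81&0.578&1.376\ldots&\sqrt3\,h=1.0011\ldots>1\\[2pt]
0.1&1.99&0.5674&1.498\ldots&\frac{hb}{2}+\frac{\sqrt3}{2b}=0.99975\ldots<1,\quad\sqrt{\frac{\pi h}2}+\frac1{2b}>1.1\\[4pt]
1&3.61&0.472&2.480\ldots&c\sqrt h-\frac1b=1.0016\ldots>1
\end{array}
\]
Note also that $3^{1/4}/0.96<1.371$ and $c/0.96<1.94$. Fix $\zeta$ so small that the strict inequalities survive the distortion for large $L$. Below, constants do not depend on $L$, while $|J_t|$ is proportional to $L$.

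First we show that $E_0$ has positive volume in $J=J_0$ and in $J=J_1$. Let $M=\sum_{i\ge1}\min(|E_i\cap J|,1)\le|J|$. Parts (i) and (ii) of Lemma~\ref{le:strip}, respectively, give
\[
P(\E;J)\ge\lambda M-\lambda'|J|-C,\qquad\text{with }\lambda<2\text{ and }\lambda-\lambda'>1 .
\]
If $|E_0\cap J|=0$, then $e(J)=P(\E;J)-2M+|J|\ge(\lambda-\lambda'-1)|J|-C$. For large $L$ this contradicts Lemma~\ref{le:local} with $N=0$.

Now let $J=J_{0.1}$. Lemmas~\ref{le:local} and \ref{le:strip}(iv) give $e(J)\le-\eta|J|+C$ with $\eta>0$. Let $\sigma(x)$ be the length of the vertical section of $E_0$. If $\sigma>0$ almost everywhere in $J$, then Lemma~\ref{le:strip}(iii) gives $e(J)\ge-C$, which is impossible for large $L$. So $\sigma$ vanishes on a set of positive measure.

The function $\sigma\ge0$ has bounded variation, so it is differentiable almost everywhere. Hence $\sigma(x_0)=\sigma'(x_0)=0$ at some abscissa $x_0$ of $J$, and
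\[
|E_0\cap\{|x-x_0|<r\}|=o(r^2).
\]
Apply Lemma~\ref{le:clear} with $u=|x-x_0|$, $\alpha=1/2$ and small $r_0$, using the relative isoperimetric inequality in $J$. It follows that $E_0$ misses a vertical strip separating $J_0$ from $J_1$.
\end{proof}

\section{Partitions into three regions}\label{sec:three}

\subsection{The domain}
Let $N$ be a large integer, $R=N^3$, $H=\sqrt N$ and $m=R^3$. Let $D\subset\rr^2$ be the open disk of radius $R$ centered at the origin, and let $e_1,\dots,e_N$ be equally spaced unit vectors. For $x\in D$ put
\[
\|x\|=\max_j x\cdot e_j,\qquad t(x)=R-\|x\|,\qquad\rho(x)=Z^{-1}(1-\|x\|/m)^m,
\]
where $Z$ makes $\mu=\rho\,dx$ a probability measure on $D$. Since $|x|/2\le\|x\|\le|x|$, the number $Z$ stays between two positive absolute constants. With $\omega=e^{-R}/Z$ we have
\begin{equation}\label{eq:rho}
(1-1/R)\,\omega e^{t}\le\rho\le\omega e^{t}.
\end{equation}
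For large $N$ the set $\{t\le H\}$ consists of $N$ \emph{caps} $\{x\cdot e_j\ge R-H\}$ at positive distance from each other. In the $j$-th cap $\|x\|=x\cdot e_j$.

The set $S=\{x\in D:t>H/2\}$ is convex, and $\mu(S)\to1$ as $N\to\infty$. The Cheeger constant of a log-concave probability measure is at least an absolute constant divided by the square root of its second moment \cite[Theorem~1.2]{Bo}. So there is $c_0\in(0,1]$, independent of $N$, such that the weighted relative perimeter of any $G\subset S$ satisfies
\begin{equation}\label{eq:cheeger}
P_\mu(G;S)\ge c_0\min\{\mu(G),\mu(S\setminus G)\}.
\end{equation}

We now fix constants, none of which depends on $N$:
\begin{gather*}
\theta=\frac{c_0}{3},\qquad B_0=\frac{36}{c_0},\qquad B_1=B_0+\frac{\pi}{2\theta},\qquad B=B_1+1,\qquad e^{t_1}=4+2e(1+2B),\\
t_0=t_1+\frac{B+t_1/4}{\sqrt3},\qquad M=4e^{t_0},\qquad A=B+M,\qquad p=\frac{\sqrt3}{2}-\frac1M .
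\end{gather*}
The function $b=\min(A,B+t/4)$ is concave. So
\[
\Om=\{(x,y)\in D\times\rr:|y|<b(x)\},
\]
with density $\rho(x)$, is a weighted domain of order $m$ in $\rr^3$. We have $b<A$ only in the $N$ \emph{narrow zones} which form $\{t<4M\}$. Let $v=2MN\omega\sqrt R$, which tends to $0$ as $N\to\infty$, and
\[
\F(E_0,E_1,E_2)=P(\E)-p|E_0|+\big||E_1|-|E_2|\big|+\frac2v\,(|E_0|-v)_+ .
\]
This functional satisfies the hypothesis of Lemma~\ref{le:clear}. In the rest of the section $N$ is large and $\E$ is any minimizer.

\subsection{A competitor}

\begin{lemma}\label{le:upper}
$\F(\E)\le1-N\omega\sqrt R$.
\end{lemma}

\begin{proof}
The wall $y=0$ divides $\Om$ into equal regions $E_1$, $E_2$ and has area $1$. In each cap let $s$ be the coordinate orthogonal to $e_j$, and give to $E_0$ the wedge
\[
\Om\cap\big\{|s|<\sqrt R,\ |y|<\sqrt3\,(t_0-t)\big\}.
\]
Its section for fixed $s$ is given by $t_s<t<t_0$ and $|y|<\min\{B+t/4,\sqrt3(t_0-t)\}$, where $t_s=R-\sqrt{R^2-s^2}\in[0,1]$. The two bounds for $|y|$ agree at $t=t_1$.

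We compute in this section with weight $e^t$, writing $B_s=B+(t_s-1)/4$. The length of the two slanted sides minus that of the removed wall, and the area, are
\[
\ell=4(e^{t_0}-e^{t_1})-(e^{t_0}-e^{t_s}),\qquad
a=2\sqrt3\,(e^{t_0}-e^{t_1})-\tfrac12e^{t_1}-2B_se^{t_s}\le M .
\]
Hence
\[
\ell-\tfrac{\sqrt3}{2}a=-\big(1-\tfrac{\sqrt3}{4}\big)e^{t_1}+(1+\sqrt3B_s)e^{t_s}\le-2,
\]
and $\ell-pa\le-1$. The wedges have total volume at most $v$, and $|E_1|=|E_2|$ still holds. The two ends $|s|=\sqrt R$ of a wedge have total area at most $2M\omega$. By \eqref{eq:rho}, each wedge changes $\F$ by at most $\omega(-2\sqrt R+O(1))$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{le:absent}
We have $|E_0|\le2v$, and $E_0$ has zero volume over $S$.
\end{lemma}

\begin{proof}
If $|E_0|>2v$, then $\F(\E)\ge2-2v>1$, contradicting Lemma~\ref{le:upper}. Let $\xi\in\Om$ lie over $S$. The convex set $\Om\cap B(\xi,2)$ contains a ball of radius $1/2$, and on it $\rho$ is comparable to $\rho_\xi=\omega e^{t(\xi)}$, with absolute constants. Also $v/\rho_\xi\le2MN^{5/2}e^{-\sqrt N/2}\to0$. So the relative isoperimetric inequality lets us apply Lemma~\ref{le:clear} with $u=|\cdot-\xi|$, $r_0=1$, $\alpha=2/3$, and $\kappa$ an absolute multiple of $\rho_\xi^{1/3}$.
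\end{proof}

Write $E_i^y\subset D$ for the section of $E_i$ at height $y$.

\begin{lemma}\label{le:majority}
After exchanging $E_1$ and $E_2$ if necessary, $\mu(E_2^y\cap S)\le\mu(S)/2$ for almost every $y>B_0$, and $\mu(E_1^y\cap S)\le\mu(S)/2$ for almost every $y<-B_0$.
\end{lemma}

\begin{proof}
Over $S$ the domain is $S\times(-A,A)$, and only $E_1$ and $E_2$ are present. Let $\sigma(y)$ be a one-sided continuous representative of $\mu(E_1^y\cap S)/\mu(S)$. Both $P(\E)$ and $||E_1|-|E_2||$ are at most $1+2v$. Slicing and \eqref{eq:cheeger} give, for large $N$,
\[
\operatorname{Var}\sigma\le\frac98,\qquad\int_{-A}^A\min(\sigma,1-\sigma)\le\frac2{c_0},\qquad\Big|\int_{-A}^A(2\sigma-1)\Big|\le2 .
\]
Call $y$ \emph{high} if $\sigma>7/8$ and \emph{low} if $\sigma<1/8$. The other points have measure at most $16/c_0$. The bound on the variation forbids two passages between high and low. So we may assume that some $y_*\in[-A,A]$ has the low points to its left and the high points to its right.

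Then $\int|\sigma-1_{\{y>y_*\}}|\le18/c_0$, and the third inequality gives $|y_*|\le19/c_0$. Therefore $(19/c_0,B_0)$ contains a high point and $(-B_0,-19/c_0)$ contains a low point. Outside the interval between these two points the variation is less than $3/8$, which proves the lemma.
\end{proof}

The next proof uses paired calibrations in the sense of Lawlor and Morgan \cite{LM}, with an error term absorbed by \eqref{eq:cheeger}.

\begin{proposition}\label{pr:lower}
$\displaystyle P(\E)\ge1+\int_{E_0}\Big(\frac{\sqrt3}{2}-\frac{1}{2(b-B_1)}\Big)\rho$.
\end{proposition}

\begin{proof}
Write $\dv X=\rho^{-1}\operatorname{div}(\rho X)$. Let $U=\min(1,H-t)\,e_j$ in the $j$-th cap, and $U=0$ elsewhere in $D$. Since $-\ptl_{e_j}\log\rho\ge1$ in the $j$-th cap,
\[
\dv(-U)\ge1\ \text{ in }D\setminus S,\qquad\dv(-U)\ge-1\ \text{ in }S .
\]
Moreover $(U,0)$ has nonnegative outward component on $\ptl\Om$.

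Choose $y_0\in(-B_0,B_0)$ such that the plane $y=y_0$ carries no perimeter. On $\Om^+=\Om\cap\{y>y_0\}$ define
\[
\varphi=\min\Big\{\frac\pi2,\ \theta\,(y-B_0)_+\Big\},\qquad\psi=\min\Big\{1,\ \frac{b-y}{b-B_1}\Big\},
\]
and the Lipschitz fields
\[
X_0=\Big(-\frac{\sqrt3}{2}\,U,\ \frac\psi2\Big),\qquad X_1=0,\qquad X_2=(-\theta\sin\varphi\;U,\ \cos\varphi).
\]
At every point $\psi=1$ or $\cos\varphi=0$. Hence $|\psi/2-\cos\varphi|\le1/2$, and $|X_i-X_j|\le1$ for all $i,j$. On the top of $\Om$ we have $\psi=\cos\varphi=0$, so all three fields have nonpositive outward component on $\ptl\Om$. Finally,
\[
\dv X_0\ge\frac{\sqrt3}{2}-\frac1{2(b-B_1)}\ \text{ over }D\setminus S,\qquad\dv X_2\ge-2\theta\sin\varphi\;1_S .
\]

Let $I$ be the integral of $\rho\sin\varphi$ over the part of $E_2\cap\Om^+$ lying over $S$. Let $\nu_{ij}$ be the normal from $E_i$ to $E_j$ on their interface $\Sigma_{ij}$ in $\Om^+$. Apply the divergence theorem to $\rho X_i$ in $E_i\cap\Om^+$, add, and use Lemma~\ref{le:absent}:
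\begin{equation}\label{eq:calib}
\sum_{i<j}\int_{\Sigma_{ij}}(X_i-X_j)\cdot\nu_{ij}\,\rho\ \ge\ \mu(E_2^{y_0})+\frac12\mu(E_0^{y_0})+\int_{E_0\cap\Om^+}\Big(\frac{\sqrt3}{2}-\frac1{2(b-B_1)}\Big)\rho-2\theta I .
\end{equation}
For any unit vector $\nu=(\nu_x,\nu_y)$,
\[
|X_2\cdot\nu|\le\cos\varphi\,|\nu_y|+\theta\sin\varphi\,|\nu_x|\le1-(1-\theta)\sin\varphi\,|\nu_x| .
\]
By slicing, \eqref{eq:cheeger} and Lemma~\ref{le:majority}, the integral of $\rho\sin\varphi\,|\nu_x|$ over the part of $\Sigma_{12}$ lying over $S$ is at least $c_0I$. Since $(1-\theta)c_0\ge2\theta$, the left side of \eqref{eq:calib} is at most $P(\E;\Om^+)-2\theta I$. The terms in $I$ therefore cancel.

The same argument below $y_0$, with $y$ replaced by $-y$ and with $E_1$, $E_2$ exchanged, gives the corresponding inequality there. Add the two, and use $\sum_i\mu(E_i^{y_0})=1$.
\end{proof}

\begin{proposition}\label{pr:three}
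There is $c_1>0$, independent of $N$, such that $E_0$ splits into at least $c_1N$ pieces.
\end{proposition}

\begin{proof}
By Proposition~\ref{pr:lower},
\[
\F(\E)\ge1+\int_{E_0}\Big(\frac1M-\frac1{2(b-B_1)}\Big)\rho .
\]
The bracket is positive where $b=A$, and at least $-1/2$ elsewhere. By Lemma~\ref{le:upper}, $E_0$ has volume at least $2N\omega\sqrt R$ in the narrow zones. Each zone has base area at most $8M\sqrt{8MR}$, height at most $2A$ and density at most $\omega e^{4M}$. So its volume is at most $C\omega\sqrt R$, with $C$ independent of $N$. Hence $E_0$ has positive volume over at least $2N/C$ caps. By Lemma~\ref{le:absent} it lies over the union of the caps.
\end{proof}

\section{Honeycombs around an ellipsoid}\label{sec:surf}

Let $\Lambda$ be the set of distances between centers of cells in the regular honeycomb with unit areas. It is discrete and unbounded, and the honeycomb closes up around a flat cylinder of any circumference in $\Lambda$. Given $k$, fix
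\[
100<w_1<W_1<w_2<\dots<W_{k-1}<w_k<W,\qquad W_i\in\Lambda,\quad w_i\notin\Lambda .
\]
Let $\Sigma_L$ be the ellipsoid of revolution whose parallel at height $z$ has length $w=W\sqrt{1-z^2/L^2}$. We work in the zone where $z>0$ and $w\ge100$. There are area-preserving coordinates $(\vartheta,s)$, with $\vartheta\in\rr/\mathbb Z$, in which the metric is
\[
w^2d\vartheta^2+w^{-2}ds^2,\qquad dw/ds=O(1/L).
\]
\emph{Freezing} $w$ at a point gives a flat metric with the same areas. At bounded distance from that point it changes lengths by a factor $1+O(1/L)$. We compute $\tau(e)$ in the coordinates $(\vartheta,s)$, so it does not depend on the point.

A plane curve cut into arcs is \emph{$\delta$-regular} if there are six arcs, and they can be parametrized to stay within $\delta$ of the six sides of a regular hexagon of unit area.

\begin{lemma}\label{le:stab}
For each $\delta>0$ there is $\gamma\in(0,\frac1{10})$ with the following property. Let $\Gamma$ be a positively oriented piecewise smooth Jordan curve enclosing area $A$, cut into $N$ arcs, with $2\le N\le200$ and $\ell(\Gamma)\le\min\{30,(c+\gamma)NA\}$. Then either $\Delta(\Gamma)\ge\gamma$, or $\Gamma$ is $\delta$-regular and $\Delta(\Gamma)\ge0$.
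\end{lemma}

\begin{proof}
Otherwise take counterexamples $\Gamma_j$ with $\gamma_j\to0$ and $N$ fixed. Their areas are at least $4\pi/((c+\gamma_j)N)^2$. As in \cite{Ha}, replace each arc by the circular arc with the same endpoints and the same signed area over its chord. This preserves $A$ and $\tau$ and does not increase length.

A subsequence converges to a chain of $N$ circular arcs with $\Delta\le0$, to which Theorem~\ref{th:hales} applies. So the limit is the regular hexagon. Its arcs are then segments, $\Delta=\beta(N-6)=0$, and the arcs are the six sides. The length saved by the replacement tends to zero, since $\Delta(\Gamma_j)<\gamma_j$. Hence the original arcs also converge uniformly to the sides. For large $j$ the curve $\Gamma_j$ is $\delta$-regular, and its area is close to $1$, so $\Delta(\Gamma_j)\ge0$. This is a contradiction.
\end{proof}

We shall choose a small $\delta$, then $\eps\le\gamma/4$, and finally a large $L$. The letter $C$ denotes constants independent of $L$. Let $\E$ minimize $\F$ on $\Sigma_L$, with $\Psi$ as in \eqref{eq:reward} and
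\[
g(a)=c\min(a,1)+\eps\min(a,2-a).
\]
Comparison with the trivial partition gives $P(\E)=O(L)$. Giving a face $F$ to a neighbouring region shows that each of its edges has length at most $(c+2\eps)|F|$.

A \emph{band} $J$ is an open annulus between two parallels of the zone, in which $w$ varies by less than one percent. We require that these parallels avoid the vertices and cross the graph transversally in at most $C$ points. The components of $J$ minus the graph are its \emph{cells}. A cell is \emph{good} if it is a disk with closure in $J$ whose boundary, cut at the vertices, is $\delta$-regular for the metric frozen at one of its points. Otherwise it is \emph{bad}. A parallel is \emph{good} if it avoids the closures of the bad cells, and a cell is \emph{deep} if it meets a good parallel.

\begin{lemma}\label{le:rigid}
If $\delta$ is small, a good parallel has length within $C(W)\delta+O(1/L)$ of $\Lambda$.
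\end{lemma}

\begin{proof}
Freeze the metric on the parallel and pass to the universal cover. Along the parallel, a good cell is joined to its translate by one period through a chain of good cells, consecutive ones sharing an edge. The number of cells in the chain is bounded in terms of $W$. Up to an error $O(\delta+1/L)$, the regular hexagon approximating a cell is the reflection of the previous one in their common side. So the period is close to a vector between centers of a regular honeycomb.
\end{proof}

Fix $\delta$ so small that, for large $L$, no parallel with length near some $w_i$ can be good.

\begin{lemma}\label{le:count}
There is $\gamma_1>0$, depending only on $\delta$ and $W$, such that for large $L$ and every band $J$,
\[
P(\E;J)-c\sum_{\text{\rm cells}}\min(|F|,1)\ \ge\ \gamma_1\,\#\{\text{\rm cells which are not deep}\}-C .
\]
\end{lemma}

\begin{proof}
Add $\ptl J$ to the graph. Put $\tau=0$ on closed edges and on edges that meet $\ptl J$. For a cell $F$ with boundary length $\ell_F$ and $N_F$ vertices let
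\[
\Delta(F)=\ell_F+c\sum_{e\subset\ptl F}\tau(e)+\beta\big(N_F-6\chi(F)\big)-2c\min(|F|,1).
\]
The terms $\tau$ cancel in pairs, and Euler's formula in the annulus gives $\sum(N_F-6\chi(F))\le0$. So the left side of the lemma is at least $\frac12\sum\Delta(F)-W$.

Let $\gamma'=\gamma/400$. By \eqref{eq:dido}, $\Delta(F)\ge0.4\,\ell_F+\beta N_F-5$. Thus $\Delta(F)\ge\gamma'(1+N_F)-6$ for the boundedly many cells touching $\ptl J$. Also $\Delta(F)\ge\gamma'(1+N_F)$ if $\ell_F\ge25$ or $N_F\ge200$.

Any other cell is a face whose boundary curves are contractible in $J$. Let $\Gamma$ be its outer boundary, enclosing area $A$. If $\Gamma$ has no vertices, then $\ell(\Gamma)\le2A$. The isoperimetric inequality then gives $\ell(\Gamma)>6$, so $\Delta(F)>1$. If $\Gamma$ has vertices, Lemma~\ref{le:stab} applies in a frozen metric. We have $\Delta(F)\ge\Delta(\Gamma)-O(1/L)$, with an extra $6\beta$ for each hole of $F$. Hence $\Delta(F)\ge\gamma/2\ge\gamma'(1+N_F)$ if $F$ is bad, and $\Delta(F)\ge-O(1/L)$ if $F$ is good. There are $O(L)$ good cells, so
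\[
\sum_{\text{cells}}\Delta(F)\ge\gamma'\sum_{\text{bad}}(1+N_F)-C .
\]

From a good cell which is not deep, follow a parallel until it first touches a bad cell. This happens on the boundary of a good cell, hence within distance $1$ of a vertex of a bad cell. The number of good cells meeting a ball of radius $W+1$ is bounded in terms of $W$. So the number of cells which are not deep is at most $C(W)\sum_{\text{bad}}(1+N_F)$.
\end{proof}

\begin{proposition}\label{pr:surface}
Let $\eps=\min(\gamma/4,\gamma_1/2)$. For large $L$, the region $E_0$ splits into $k$ pieces.
\end{proposition}

\begin{proof}
Fix a small $\zeta>0$. For each $w^*$ among the $w_i$ and $W_i$, choose a band whose boundary parallels have lengths in $(w^*-2\zeta,w^*-\zeta)$ and $(w^*+\zeta,w^*+2\zeta)$. This is possible by the coarea formula and Sard's theorem, since $P(\E)=O(L)$. The areas of these bands, and the distances between them, are of order $L$.

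Since $g$ is subadditive and $g(a)\le c\min(a,1)+2\eps-\eps a$, Lemma~\ref{le:count} gives
\begin{equation}\label{eq:band}
e(J)\ge\eps\,|J\setminus E_0|-2\eps\,\#\{\text{deep cells}\}-C .
\end{equation}
The band around $w_i$ has no deep cells, and $e(J)\le C$ by Lemma~\ref{le:local}. So $E_0$ has positive area in it.

In the band around $W_i$, draw the regular honeycomb of the metric frozen at $w=W_i$. If $\zeta$ is small, its true length is at most $c+\eps/2$ per cell. As $g(1)=c+\eps$, Lemma~\ref{le:local} gives $e(J)\le-\eps|J|/2+C$. By \eqref{eq:band}, this band contains a good parallel.

A face meeting one of these $k-1$ parallels has diameter less than $2$. So no face meets two of the bands around the $w_i$, and $E_0$ contains at least $k$ faces. Different faces of one region have disjoint closures.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

In the following statements the perimeter is the usual one, and the volumes are positive and add up to the total volume. They are the volumes of a minimizer of $\F$, with the empty regions discarded.

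\begin{theorem}\label{th:A}
There are a tetrahedron in $\rr^3$ and finitely many volumes such that every least-perimeter partition of the tetrahedron into these volumes has a region which splits into two pieces. For each $n\ge3$, the same holds for some smooth convex body in $\rr^n$ with positively curved boundary.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:transfer}, with $d=2$ and $m=1$, to the domain of Proposition~\ref{pr:triangle}. The set $\{0<y<b(x/L),\ |z|<h(x/L)/(2j)\}$ is a tetrahedron.
\end{proof}

\begin{theorem}\label{th:B}
For each $k$ and all sufficiently large $n$, there are a smooth convex body in $\rr^n$ with positively curved boundary and three volumes such that, in every least-perimeter partition of the body into these volumes, the smallest region splits into $k$ pieces.
\end{theorem}

\begin{proof}
Take $N$ large, with $c_1N\ge k$, in Proposition~\ref{pr:three}. Apply Proposition~\ref{pr:transfer} with any $n\ge N^9+3$. As $j\to\infty$, the volumes obtained approach those of minimizers in $\Om$. These satisfy $0<|E_0|\le2v$ and $||E_1|-|E_2||\le2$, while $|\Om|\ge2B>72$. So all three volumes are positive and $E_0$ is the smallest region.
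\end{proof}

\begin{theorem}\label{th:C}
For each $k$ and every sufficiently elongated prolate ellipsoid of revolution in $\rr^3$, there are finitely many areas such that every least-perimeter partition of its surface into these areas has a region with at least $k$ components.
\end{theorem}

\begin{proof}
Such an ellipsoid is similar to $\Sigma_L$ with $L$ large, so Proposition~\ref{pr:surface} applies.
\end{proof}

\section{Final remarks}

Theorem~\ref{th:A} leaves only one dimension undecided for convex bodies. The method of Section~\ref{sec:strip} just fails in the plane. A pattern of $j$ rows of unit cells with straight edges in a strip of width $w$ costs
\[
\frac wj+\frac{(j-1)\sqrt3}{2w}
\]
per cell. It overtakes the pattern with $j-1$ rows exactly at the width where its own cost is least. So the best of these costs is a nondecreasing function of $w$, and these patterns never prefer a wider part of the domain. We see no reason for this coincidence to persist for mixtures of cells of different areas, which suggests the following.

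\begin{conjecture}
Some planar convex domain has a minimizing partition with a disconnected region.
\end{conjecture}

All our examples are very far from round, and they give no evidence against the conjecture of \cite{CR} for the disk. Theorem~\ref{th:C} does show that connectedness for the round sphere cannot follow from positive curvature alone.

We have not estimated the number of regions in Theorems~\ref{th:A} and \ref{th:C}, nor the least dimension in Theorem~\ref{th:B}. We do not know whether three regions can be disconnected in a convex body in $\rr^3$, or whether a region can be disconnected in some convex body when all the volumes are equal.

\end{document}
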